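\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Sparse domination beyond the $L^r$-H\"ormander condition]{Sparse domination of multilinear singular integrals beyond the $L^r$-H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that K.~Li's pointwise sparse domination theorem for multilinear singular integrals holds, with the same $L^r$ averages, under a strictly weaker condition on the kernel. For kernels with regularity in all variables we find the exact condition: a local modulus of continuity forces sparse domination of every bounded operator if and only if it satisfies H\"ormander's integral condition in the mean. We also determine all exponents, the critical ones included, for which multilinear H\"ormander multipliers admit pointwise sparse domination.
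\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to find how much regularity of the kernel is needed to dominate a multilinear singular integral by sparse operators. For Calder\'on--Zygmund operators, domination in norm is due to Lerner \cite{Le13}, and the pointwise version to Conde-Alonso and Rey \cite{CR} and to Lerner and Nazarov \cite{LN}. Dini kernels were reached by Lacey \cite{Lac}; see also \cite{HRT,Le16}, and \cite{DHL} for the bilinear case. With the method of \cite{Le16}, K.~Li then went below the Dini condition.

\begin{TheoremA}[\cite{Li}]
Let $1\le r<\infty$ and let $T$ be an $m$-linear singular integral operator, bounded from $L^r\times\dots\times L^r$ to $L^{r/m,\infty}$. Assume the $L^r$-H\"ormander condition
\begin{equation}\label{eq:Li}
K_r:=\sup_Q\sup_{x,z\in\frac12Q}\sum_{k\ge1}|2^kQ|^{\frac mr}
\|K(x,\cdot)-K(z,\cdot)\|_{L^{r'}((2^kQ)^m\setminus(2^{k-1}Q)^m)}<\infty .
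\end{equation}
Then $T$ has $r$-sparse domination with constant $c(\|T\|+K_r)$.
\end{TheoremA}

Here is the notation. Cubes are half-open with sides parallel to the axes, $\ell(Q)$ is the side length, and $Q^*=9Q$. Dyadic cubes belong to the standard grid. We write $|x|$ for the maximum norm and $\av f_{r,E}=|E|^{-1/r}\|f\|_{L^r(E)}$. A singular integral operator is an $m$-linear map, $m\ge1$, from $(L^\infty_c(\R^n))^m$ to measurable functions such that
\[
T(\vec f\,)(x)=\int_{\R^{mn}}K(x,\vec y)\prod_{i=1}^mf_i(y_i)\dd\vec y
\qquad\text{for a.e. }x\notin\bigcap_i\operatorname{supp}f_i ,
\]
with a measurable kernel and an absolutely convergent integral. A family $\mathcal S$ of cubes is $\gamma$-sparse if there are disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge\gamma|Q|$. We say that $T$ has \emph{$(r_1,\dots,r_m)$-sparse domination} with constant $C$ if, for some $\gamma>0$ and every $\vec f$, there is a $\gamma$-sparse family $\mathcal S$ such that
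\[
|T(\vec f\,)|\le C\sum_{Q\in\mathcal S}\prod_{i=1}^m\av{f_i}_{r_i,Q}\,\chi_Q\qquad\text{a.e.}
\]
If all $r_i=r$, we say \emph{$r$-sparse domination}. In all our positive results $\gamma=1/(2\cdot9^n)$, and the estimate holds for all compactly supported $f_i\in L^{r_i}$ once $T$ is extended by continuity.

Later work relaxed the assumptions on the operator in Theorem~A \cite{LO,LLO}, or replaced $L^{r'}$ by an Orlicz space and changed the averages accordingly \cite{IR}. For a given $r$, condition \eqref{eq:Li} has remained, as far as we know, the weakest general regularity condition giving the pointwise bound. The classical H\"ormander condition is not enough, by \cite{MPT}.

Condition \eqref{eq:Li} comes from applying H\"older's inequality on whole annuli, for one cube at a time. We apply it on small pieces of the annuli, and we average over many cubes. A \emph{packing} of a cube $Q$ is a finite family $\cP$ of disjoint dyadic cubes contained in $Q$. Put
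\[
\cP^\circ=\{P\in\cP:\ P\not\subset R^*\text{ whenever }R\in\cP\text{ and }\ell(R)>\ell(P)\}.
\]
Given points $x_P,z_P\in P$, let
\[
D(\vec y)=\sum_{P\in\cP^\circ}|P|\,|K(x_P,\vec y)-K(z_P,\vec y)|\,\chi_{\R^{mn}\setminus(P^*)^m}(\vec y).
\]
We say that $K$ satisfies the \emph{$L^r$-packing condition} if
\begin{equation}\label{eq:H}
H_r:=\sup_{Q,\cP}\ \esssup_{(x_P,z_P)}\ \frac1{|Q|}\sum_{\vec R}|\vec R|^{\frac1r}\|D\|_{L^{r'}(\vec R)}<\infty,
\end{equation}
where $\vec R$ runs over the products $R_1\times\dots\times R_m$ with $R_i\in\cP$.

\begin{Theorem}\label{thm:1}
Let $1\le r<\infty$ and let $T$ be an $m$-linear singular integral operator, bounded from $L^r\times\dots\times L^r$ to $L^{r/m,\infty}$. If $H_r<\infty$, then $T$ has $r$-sparse domination with constant $c_{m,n}(\|T\|+H_r)$.
\end{Theorem}

This contains Theorem~A, because $H_r\le3^{mn/r}K_r$ (Proposition~\ref{prop:compare}). For all $m,n,r$ there are kernels with $H_r<\infty$ for which the terms of the series in \eqref{eq:Li} do not even tend to zero (Remark~\ref{rem:strict}). As in \cite{LO}, the weak type hypothesis may be replaced by its local form \eqref{eq:W}.

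When the kernel has some regularity in all variables, there is an explicit condition, and no endpoint estimate has to be assumed. A \emph{box} is a cube $B=Q_0\times\dots\times Q_m$ in $\R^{(m+1)n}$; we write $\vec Q=Q_1\times\dots\times Q_m$. For $X=(x_0,\dots,x_m)$ let $d(X)=\max_i|x_i-x_0|$, and let $B(X,\rho)$ be the box with centre $X$ and side $2\rho$. We call this box \emph{admissible} if $d(X)>4\rho$. A box contained in an admissible box is admissible. The local oscillation of the kernel is
\[
\omega_{K,r}(B)=\inf_{c\in\mathbb C}\ \esssup_{x\in Q_0}\ \av{K(x,\cdot)-c}_{r',\vec Q}.
\]
Let $\omega\ge0$ be any function on admissible boxes which is measurable in the centre. Put $\omega(X,\rho)=\omega(B(X,\rho))$ if $d(X)>4\rho$, and $\omega(X,\rho)=0$ otherwise. Define
\[
[\omega]=\max_{0\le j\le m}\ \sup_Q\frac1{|Q|}\int_Q\Big(\sup_{\rho\in2^{\Z}}\int_{Q^m}\omega(X,\rho)\prod_{i\ne j}\dd x_i\Big)\dd x_j .
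\]
Thus $[\omega]<\infty$ says that $\omega$ satisfies H\"ormander's integral condition in the mean, in each variable.

\begin{Theorem}\label{thm:2}
Let $T$ be an $m$-linear singular integral operator, bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^{p,\infty}$ for some $1\le p_i<\infty$ and $1/p=\sum_i1/p_i$. If $1\le r<\infty$ and $[\omega_{K,r}]<\infty$, then $T$ has $r$-sparse domination with constant $c_{m,n,p}(\|T\|+[\omega_{K,r}])$.
\end{Theorem}

If $K(x,\vec y)=k(x-y_1,\dots,x-y_m)$, a change of variables shows that $[\omega_{K,r}]$ is at most $2^{mn}$ times
\begin{equation}\label{eq:conv}
\sup_{\rho>0}\int_{|u|>2\rho}\Big(\frac1{(2\rho)^{mn}}\int_{|h|\le\rho}|k(u+h)-k(u)|^{r'}\dd h\Big)^{\frac1{r'}}\dd u .
\end{equation}
The $L^{r'}$ norm has moved from $u$ to the increment $h$, and only an $L^1$ norm in $u$ is left. For $r=1$ this is H\"ormander's condition with the supremum over $h$ inside the integral.

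Theorem~\ref{thm:2} has a converse. We call a finite-valued $\omega$ an \emph{$r$-modulus} if there is a constant $C_0$ such that, for every admissible box $B$:
\begin{itemize}
\item[(M1)] $\omega(B)/\ell(B)\le C_0\,\omega(B')/\ell(B')$ for every box $B'\subset B$;
\item[(M2)] $\big(\sum_\nu(\ell(B_\nu)/\ell(B))^{mn}\omega(B_\nu)^{r'}\big)^{1/r'}\le C_0\,\omega(B)$ for disjoint boxes $B_\nu\subset B$ whose zeroth factors have a common point.
\end{itemize}
For $r=1$, (M2) means $\omega(B_\nu)\le C_0\omega(B)$, so these are the two usual properties of a modulus of continuity. Every $1$-modulus is an $r$-modulus.

\begin{Theorem}\label{thm:3}
Let $1\le r<\infty$, let $\omega$ be an $r$-modulus, and fix $r<p_i<\infty$ with $1/p=\sum_i1/p_i<1$. Let $\mathcal C$ be the class of singular integral operators which are bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ and satisfy $\omega_{K,r}\le\omega$. The following are equivalent.
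\begin{itemize}
\item[(i)] $[\omega]<\infty$.
\item[(ii)] Every $T\in\mathcal C$ has $r$-sparse domination.
\item[(iii)] Every $T\in\mathcal C$ is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^q$ whenever $r<q_i<\infty$ and $1/q=\sum_i1/q_i<1$.
\end{itemize}
\end{Theorem}

For $\omega(X,\rho)=\varphi(\rho/d(X))\,d(X)^{-mn}$ with $\varphi\ge0$ increasing and concave, (i) is the Dini condition on $\varphi$. Theorem~\ref{thm:3} is a statement about classes. We do not claim that our conditions are necessary for a single operator, since cancellation can take the place of regularity, as it does for rough homogeneous kernels \cite{CCDO}.

The method also gives the exact range of pointwise sparse bounds for multilinear Fourier multipliers with Sobolev regularity $s$ (Theorem~\ref{thm:mult}). In particular, for the class considered in \cite{Li}, where $mn/2<s\le mn$, the critical exponent $r=mn/s$ is allowed if and only if $m\ge2$ and $s<mn$.

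Several ingredients come from earlier work. The recursion in Lemma~\ref{lem:core} is that of \cite{Le16,LO}. Estimating an operator on a whole family of stopping cubes is the approach of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}, which leads to sparse forms. The multi-scale theorems of \cite{BRS,CDY} also give forms, under regularity of H\"older type. A kernel condition summed over families of disjoint cubes was introduced by P\'erez and Torres \cite{PT} for the bilinear weak endpoint estimate. The closest predecessor of Theorem~\ref{thm:2} known to us is due to Hyt\"onen and Ros\'en \cite{HR}. They proved pointwise sparse bounds for linear operators whose kernels jump across a hyperplane, using a maximal theorem of the type in \cite{Zo}. Local Dini conditions for variable kernels appear in \cite{VK}.

Section~\ref{sec:2} contains the proofs of the three theorems. In Section~\ref{sec:3} we compare the kernel conditions and treat multipliers and weights.

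\section{Proof of Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3}}\label{sec:2}

In the two lemmas below we allow different exponents $1\le r_i<\infty$, and we write $\av{\vec f\,}_Q=\prod_i\av{f_i}_{r_i,Q}$. If $P,R$ are dyadic and $\ell(P)\le\ell(R)$, then
\begin{equation}\label{eq:G}
\text{either}\quad P\subset R^*\qquad\text{or}\qquad P\cap R^*=P^*\cap R=\emptyset .
\end{equation}
This is clear for equal sides, and the general case follows by passing to an ancestor of $P$.

Both lemmas use the following stopping cubes. Let $Q$ be dyadic, let $f_i$ vanish off $Q^*$ with $\av{f_i}_{r_i,Q^*}=1$, and let $0<\varepsilon<1$. Denote by $\mathcal D(Q^*)$ the family of dyadic cubes in $Q^*$ of side at most $\ell(Q)$. Let $\cR$ consist of the maximal $R\in\mathcal D(Q^*)$ with $\max_i\av{f_i}_{r_i,R}>81^nm/\varepsilon$. Put
\[
\Omega=\bigcup_{R\in\cR}R^*,\qquad \lambda=2^n81^nm/\varepsilon .
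\]
No cube of side $\ell(Q)$ is selected, and $\sum_{R\in\cR}|R|\le9^{-n}\varepsilon|Q|$. Hence $|\Omega|\le\varepsilon|Q|$, and
\begin{equation}\label{eq:stop}
\av{f_i}_{r_i,P}\le\lambda\quad\text{if $P\in\mathcal D(Q^*)$ is not strictly contained in any $R\in\cR$.}
\end{equation}

For a dyadic cube $P$ put
\[
T_P(\vec f\,)=T(\vec f\,)-T(\vec f\chi_{P^*}),\qquad
\Delta_P(\vec f\,)=\esssup_{x,z\in P}|T_P(\vec f\,)(x)-T_P(\vec f\,)(z)|.
\]
We say that $\vec f$ is \emph{normalized} on a packing $\cP$ if each $f_i$ vanishes off $\bigcup\cP$ and $\av{f_i}_{r_i,R}\le1$ for all $R\in\cP$.

\begin{Lemma}\label{lem:core}
Suppose that for each $0<\varepsilon<1$ there is a number $\psi(\varepsilon)$ such that
\begin{equation}\label{eq:W}
|\{x\in Q:|T(\vec f\chi_{Q^*})(x)|>\psi(\varepsilon)\av{\vec f\,}_{Q^*}\}|\le\varepsilon|Q|
\end{equation}
for all dyadic $Q$ and all $f_i\in L^\infty_c$. Suppose also that
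\begin{equation}\label{eq:P}
\sum_{P\in\cP^\circ}|P|\,\Delta_P(\vec f\,)\le H|Q|
\end{equation}
whenever $\cP$ is a packing of a cube $Q$ and $\vec f$ is bounded and normalized on $\cP$. Then $T$ has $(r_1,\dots,r_m)$-sparse domination with constant $c_{m,n}(\psi(2^{-n-4})+H)$.
\end{Lemma}

\begin{proof}
Let $f_i\in L^{r_i}$ have compact support. By \eqref{eq:W} and multilinearity, the values of $T$ on the truncations $f_i\chi_{\{|f_i|\le N\}}$ converge locally in measure. This extends $T$, and both hypotheses pass to the limit along an a.e.\ convergent subsequence. So we may work with such functions.

Put $\varepsilon=2^{-n-4}$ and $\psi=\psi(\varepsilon)$. We may assume $H>0$. We claim that each dyadic $Q$ contains a family $\mathcal G$ of disjoint dyadic cubes, of total measure at most $|Q|/2$, such that a.e.\ on $Q$
\begin{equation}\label{eq:rec}
|T(\vec f\chi_{Q^*})|\le c_{m,n}(\psi+H)\av{\vec f\,}_{Q^*}+\sum_{P\in\mathcal G}|T(\vec f\chi_{P^*})|\chi_P .
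\end{equation}
To prove this we may suppose that $f_i$ vanishes off $Q^*$ and $\av{f_i}_{r_i,Q^*}=1$. Take $\cR,\Omega,\lambda$ as above, put $\tau=81^n\lambda^mH/\varepsilon$, and let
\[
\cF=\{P\subset Q\text{ dyadic}:\ P\not\subset\Omega,\ \Delta_P(\vec f\,)>\tau\}.
\]

We first show that $|\bigcup\cF|\le\varepsilon|Q|$. Go through a finite subfamily of $\cF$ in order of decreasing size, and keep a cube unless it lies in $P^*$ for a cube $P$ already kept. Let $\cF'$ be the family of kept cubes and $\delta$ their smallest side. Let $\cP$ consist of the maximal cubes among those of $\cF'$, those of $\cR$, and the cubes of $\mathcal D(Q^*)$ of side $\delta$. This is a finite partition of $Q^*$, and $\vec f/\lambda$ is normalized on it by \eqref{eq:stop}.

If $P\in\cF'$, then any strictly larger cube $R$ in these three families belongs to $\cF'$ or to $\cR$, and in both cases $P\not\subset R^*$. Hence $\cF'\subset\cP^\circ$, and \eqref{eq:P} gives
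\[
\sum_{P\in\cF'}|P^*|\le9^n\tau^{-1}\lambda^mH|Q^*|=\varepsilon|Q|.
\]
The cubes $P^*$ cover the finite subfamily. Since $\cF$ is countable, the bound for $|\bigcup\cF|$ follows.

The set
\[
E=(Q\cap\Omega)\cup\bigcup\cF\cup\{x\in Q:|T(\vec f\,)(x)|>\psi\}
\]
therefore has measure at most $2^{-n-2}|Q|$. Let $\mathcal G$ be the family of maximal dyadic $P\subset Q$ with $|P\cap E|>2^{-n-1}|P|$. These cubes cover $E$ up to a null set, have total measure at most $|Q|/2$, and satisfy $|P\cap E|\le|P|/2$. In particular \eqref{eq:rec} holds off their union.

Let $P\in\mathcal G$. Since $P\not\subset E$, we have $P\not\subset\Omega$ and $P\notin\cF$, so $\Delta_P(\vec f\,)\le\tau$. By \eqref{eq:G}, none of the $9^n$ dyadic cubes of side $\ell(P)$ which form $P^*$ lies in a cube of $\cR$. Thus $\av{\vec f\,}_{P^*}\le\lambda^m$. By \eqref{eq:W} for $P$, we have $|T_P(\vec f\,)|\le\psi+\psi\lambda^m$ on a subset of $P\setminus E$ of positive measure. Hence $|T_P(\vec f\,)|\le\psi+\psi\lambda^m+\tau$ a.e.\ on $P$, which proves \eqref{eq:rec}.

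Now iterate \eqref{eq:rec}. The $k$th generation has measure at most $2^{-k}|Q|$, so we obtain a $\frac12$-sparse family $\mathcal S_Q$ of subcubes of $Q$ with
\[
|T(\vec f\chi_{Q^*})|\le c_{m,n}(\psi+H)\sum_{P\in\mathcal S_Q}\av{\vec f\,}_{P^*}\chi_P\qquad\text{a.e. on }Q.
\]
Finally let $J_k=[-2^k,2^k)^n$, and let the $f_i$ be supported in $J_N$. Divide $J_N$ into dyadic cubes of side $2^N$, and each $J_{k+1}\setminus J_k$, $k\ge N$, into dyadic cubes of side $2^k$. Every cube $Q$ of this partition of $\R^n$ satisfies $J_N\subset Q^*$. The required family is $\{P^*:P\in\bigcup_Q\mathcal S_Q\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The weak type bound gives \eqref{eq:W} with $\psi(\varepsilon)=(9^n/\varepsilon)^{m/r}\|T\|$. Splitting each $f_i$ into its parts on and off $P^*$, we get
\begin{equation}\label{eq:rep}
T_P(\vec f\,)(x)=\int_{\R^{mn}\setminus(P^*)^m}K(x,\vec y)\prod_if_i(y_i)\dd\vec y\qquad\text{for a.e. }x\in P.
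\end{equation}
Let $\vec f$ be normalized on a packing $\cP$ of $Q$. For almost every choice of the points, H\"older's inequality on each $\vec R$ gives
\[
\sum_{P\in\cP^\circ}|P|\,|T_P(\vec f\,)(x_P)-T_P(\vec f\,)(z_P)|
\le\sum_{\vec R}\int_{\vec R}D(\vec y)\prod_i|f_i(y_i)|\dd\vec y\le H_r|Q|.
\]
This is \eqref{eq:P}, and Lemma~\ref{lem:core} applies.
\end{proof}

The next lemma reduces both hypotheses of Lemma~\ref{lem:core} to interactions between cubes of equal size. Call a dyadic box $B=P_0\times\dots\times P_m$ \emph{remote} if $P_i\not\subset P_0^*$ for some $i$.

\begin{Lemma}\label{lem:box}
Let $T$ be bounded as in Theorem~\ref{thm:2}. Suppose that a number $c_B$ is attached to each remote box, and put
\[
I_B(\vec f\,)=\esssup_{x\in P_0}\int_{\vec P}|K(x,\vec y)-c_B|\prod_{i=1}^m|f_i(y_i)|\dd\vec y .
\]
Assume that for all $f_i\in L_c^\infty$, all $0\le j\le m$ and every packing $\cP$ of a cube $Q$,
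\begin{equation}\label{eq:B}
\sum_B|P_j|\,I_B(\vec f\,)\le A|Q|,
\end{equation}
where the sum is over the remote boxes $B\subset Q^{m+1}$ with $P_j\in\cP$ and $\av{f_i}_{r_i,P_i}\le1$ for $1\le i\le m$. Then $T$ has $(r_1,\dots,r_m)$-sparse domination with constant $c_{m,n,p}(\|T\|+A)$.
\end{Lemma}

\begin{proof}
Let $\vec f$ be normalized on a packing $\cP$ of $Q$. By \eqref{eq:G}, if $P\in\cP^\circ$, then every cube of $\cP$ is contained in $P^*$ or disjoint from it. Consider the products $P\times R_1\times\dots\times R_m$ with $P\in\cP^\circ$, $R_i\in\cP$, and not all $R_i$ inside $P^*$. In each of them replace every factor by its dyadic ancestor with the side of the largest factor. Let $\cB$ be the set of boxes $B=P_0\times\dots\times P_m$ so obtained.

These boxes are remote. This is clear if $P$ is a largest factor. Otherwise $P_j=R_j$ for some $j$ with $\ell(R_j)>\ell(P)$. Then $P\not\subset P_j^*$, so $P_0\not\subset P_j^*$, and so $P_j\not\subset P_0^*$.

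Each factor of a box of $\cB$ contains a cube of $\cP$, and one factor belongs to $\cP$. Thus $B\subset(3Q)^{m+1}$, and no factor is strictly contained in a cube of $\cP$. The last fact has two consequences. First, $\av{f_i}_{r_i,P_i}\le1$. Second, no box of $\cB$ is strictly contained in another, so these dyadic boxes are pairwise disjoint.

For $P\in\cP^\circ$ let $\cB(P)=\{B\in\cB:P\subset P_0\}$. The sets $\vec P$, $B\in\cB(P)$, are disjoint, do not meet $(P^*)^m$, and cover $(\bigcup\cP)^m\setminus(P^*)^m$. Put
\[
\kappa_P(\vec f\,)=\sum_{B\in\cB(P)}c_B\prod_{i=1}^m\int_{P_i}f_i .
\]
This number depends on $\vec f$ only through the integrals of the $f_i$ over the cubes of $\cP$. By \eqref{eq:rep}, and by \eqref{eq:B} for $3Q$ and each $j$,
\begin{equation}\label{eq:key}
\sum_{P\in\cP^\circ}|P|\,\|T_P(\vec f\,)-\kappa_P(\vec f\,)\|_{L^\infty(P)}
\le\sum_{B\in\cB}|P_0|\,I_B(\vec f\,)\le(m+1)3^nA|Q|.
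\end{equation}
In particular \eqref{eq:P} holds with $H=2(m+1)3^nA$.

It remains to prove \eqref{eq:W}. Let $Q$ be dyadic and let $f_i$ vanish off $Q^*$. Dyadic conditional expectations converge in $L^{p_i}$ and do not increase the $L^{r_i}$ norm. So we may assume that the $f_i$ are constant on dyadic cubes of some side $\delta\le\ell(Q)$, and then that $\av{f_i}_{r_i,Q^*}=1$. Take $\cR,\Omega,\lambda$ as before. The cubes of $\cR$ have side at least $\delta$. Complete $\cR$ to a partition $\cP$ of $Q^*$ by cubes of side $\delta$.

Let $g_i$ be obtained from $f_i$ by replacing it with its mean on each $R\in\cR$. Then $|g_i|\le\lambda$, both $\vec f/\lambda$ and $\vec g/\lambda$ are normalized on $\cP$, and $\kappa_P(\vec f\,)=\kappa_P(\vec g)$. The set $Q\setminus\Omega$ is a union of cubes $P\in\cP^\circ$ of side $\delta$. For each of them $\vec f=\vec g$ on $P^*$ by \eqref{eq:G}, so $T(\vec f\,)-T(\vec g)=T_P(\vec f\,)-T_P(\vec g)$. Applying \eqref{eq:key} twice, we obtain
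\[
\int_{Q\setminus\Omega}|T(\vec f\,)-T(\vec g)|\le c_{m,n}\lambda^mA|Q|.
\]
Also $\|T(\vec g)\|_{L^{p,\infty}}\le\lambda^m\|T\|\,|Q^*|^{1/p}$ and $|\Omega|\le\varepsilon|Q|$. By Chebyshev's inequality, $|T(\vec f\,)|\le c_{m,n,p,\varepsilon}(\|T\|+A)$ on $Q$ outside a set of measure $3\varepsilon|Q|$. Since $\varepsilon$ is arbitrary, \eqref{eq:W} holds, and Lemma~\ref{lem:core} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $B$ be a remote box of side $\ell$. For every $X\in B$ we have $d(X)>4\ell$ and $B\subset B(X,\ell)$. Hence $\omega_{K,r}(B)\le2^{mn}\omega_{K,r}(X,\ell)$. Integrate over $X\in B$ and sum over the remote boxes $B\subset Q^{m+1}$ with $P_j\in\cP$. Since the cubes of $\cP$ are disjoint, $\ell$ is determined by $x_j$, and we get
\begin{equation}\label{eq:boxsum}
\sum_B|B|\,\omega_{K,r}(B)\le2^{mn}[\omega_{K,r}]\,|Q|.
\end{equation}
Let $c_B$ attain the infimum in the definition of $\omega_{K,r}(B)$. If $\av{f_i}_{r,P_i}\le1$ for all $i$, then $|P_j|I_B(\vec f\,)\le|B|\omega_{K,r}(B)$ by H\"older's inequality. So Lemma~\ref{lem:box} applies.
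\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Theorem~\ref{thm:2} gives (i)$\Rightarrow$(ii). If (ii) holds, then
\[
\int|T(\vec f\,)f_0|\lesssim\sum_{Q\in\mathcal S}|E_Q|\av{f_0}_{1,Q}\prod_{i=1}^m\av{f_i}_{r,Q}\le\int Mf_0\prod_{i=1}^mM(|f_i|^r)^{1/r},
\]
where $M$ is the Hardy--Littlewood maximal operator. This gives (iii).

Assume (iii). Put $p_0=p'$ and $q_0=q'$. For $K\ge0$ let $N_{\vec q}(K)$ be the norm of the form $\int K(X)\prod_{i=0}^mf_i(x_i)\dd X$ on $L^{q_0}\times\dots\times L^{q_m}$. Below, constants may depend on $m,n,\omega$ and the exponents, but not on cubes or packings.

\smallskip
\emph{Step 1: a uniform estimate.} For each $\vec q$ as in (iii) there is $C$ such that
\begin{equation}\label{eq:unif}
N_{\vec q}(K)\le C(\mu+N_{\vec p}(K))\qquad\text{if }0\le K\in C_c\text{ and }\omega_{K,r}\le\mu\omega .
\end{equation}
Otherwise there are such kernels $K^{(\nu)}$, $\nu\ge1$, with $\mu=1$, $N_{\vec p}(K^{(\nu)})\le1$ and $N_{\vec q}(K^{(\nu)})\ge4^\nu$. Put $K=\sum_\nu2^{-\nu}K^{(\nu)}$. On a fixed admissible box $B$ the optimal constants satisfy $|c_\nu|\le\omega(B)+\av{K^{(\nu)}}_{1,B}$, which is bounded in $\nu$. The constant $\sum_\nu2^{-\nu}c_\nu$ then shows that $\omega_{K,r}(B)\le\omega(B)$. So the integral operator with kernel $K$ belongs to $\mathcal C$. By positivity $N_{\vec q}(K)=\infty$, contrary to (iii).

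\smallskip
\emph{Step 2: test kernels.} Fix $0\le j\le m$ and a packing $\cP$ of a cube $Q$. Let $\mathcal A$ be the family of admissible dyadic boxes $B\subset Q^{m+1}$ with $P_j\in\cP$. It is finite, and its boxes are disjoint. Fix a nonzero smooth function $0\le\phi\le1$ supported in $(-\frac14,\frac14)^n$. For a cube $P$ with centre $z$ put $\phi_P(x)=\phi((x-z)/\ell(P))$. For $L\ge1$ define
\[
K^L(X)=\sum_{B\in\mathcal A}\omega(B)\,\phi_{L^{-1}P_j}(x_j)\prod_{i\ne j}\phi_{P_i}(x_i),
\]
where $L^{-1}P_j$ is concentric with $P_j$. We claim that $\omega_{K^L,r}\le CL\omega$.

Let $B'=Q_0'\times\vec Q'$ be admissible. Only the boxes $B\in\mathcal A$ for which $\frac12B$ meets $B'$ matter. If one of them has $\ell(B)\ge4\ell(B')$, then $B'\subset B$. On $B$ the kernel has Lipschitz constant at most $CL\omega(B)/\ell(B)$, and the claim for $B'$ follows from (M1).

Otherwise all of them have $\ell(B)<4\ell(B')$. Fix $x\in Q_0'$. For each $B$ such that $\frac12B\cap B'$ contains a point $(x,\vec y)$, choose a box $\widetilde B\subset B\cap B'$ of side $\ell(B)/4$ containing that point. By (M1), $\omega(B)\le4C_0\omega(\widetilde B)$. The boxes $\widetilde B$ are disjoint and their zeroth factors contain $x$. So (M2) gives
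\[
\av{K^L(x,\cdot)}_{r',\vec Q'}\le C\Big(\sum_B\Big(\frac{\ell(\widetilde B)}{\ell(B')}\Big)^{mn}\omega(\widetilde B)^{r'}\Big)^{1/r'}\le C\omega(B').
\]
This proves the claim.

\smallskip
\emph{Step 3: absorption.} The form with kernel $K^L$ involves $f_j$ only on the disjoint cubes $L^{-1}P$, $P\in\cP$. Dilating each of them onto $P$ turns this part of $f_j$ into a function $\tilde f_j$ with $\int f_j\phi_{L^{-1}P}=L^{-n}\int\tilde f_j\phi_P$. The operation is invertible and multiplies the $L^{q_j}$ norm by $L^{n/q_j}$. Hence, for every $\vec q$,
\[
N_{\vec q}(K^L)=L^{-n/q_j'}N_{\vec q}(K^1).
\]
Fix $l\ne j$ and a small $\eta>0$. Define $\vec q^{\,\pm}$ by $1/q_j^\pm=1/p_j\pm\eta$, $1/q_l^\pm=1/p_l\mp\eta$, and $q_i^\pm=p_i$ otherwise. Both tuples are allowed in (iii). Put $N=N_{\vec p}(K^1)$, which is finite. Applying \eqref{eq:unif} to $K^L$ and to $K^1$, we find
\[
N_{\vec q^{\,+}}(K^1)\le C(L^{n+1}+L^{-n\eta}N),\qquad N_{\vec q^{\,-}}(K^1)\le C(1+N).
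\]
By multilinear Riesz--Thorin interpolation, $N^2$ is at most the product of these two norms. If $N\ge1$, it follows that $N\le2C^2(L^{n+1}+L^{-n\eta}N)$. Choosing $L$ large, we conclude that $N$ is bounded independently of $Q$ and $\cP$.

\smallskip
\emph{Step 4: conclusion.} For a dyadic $P\subset Q$ let $h_Q(P)=|P|^m\sum_B\omega(B)$, the sum being over admissible dyadic boxes $B\subset Q^{m+1}$ with $P_j=P$. Put $h_Q^*(x)=\sup_{P\ni x}h_Q(P)$. Test $K^1$ with $f_j=\chi_U$, where $U=\bigcup\cP$, and $f_i=\chi_Q$ for $i\ne j$. By Step 3,
\[
\sum_{P\in\cP}|P|\,h_Q(P)\le C|U|^{1/p_j}|Q|^{1/p_j'}.
\]
Take for $\cP$ any finite set of maximal cubes with $h_Q(P)>\tau$. This yields $|\{h_Q^*>\tau\}|\le(C/\tau)^{p_j'}|Q|$. As $p_j'>1$, we get $\int_Qh_Q^*\le C|Q|$.

Now let $X\in Q^{m+1}$ and $\rho\in2^{\Z}$ with $d(X)>4\rho$. The dyadic box $B\ni X$ of side $\rho$ lies in $B(X,\rho)$ and in $(3Q)^{m+1}$. By (M1), $\omega(X,\rho)\le2C_0\omega(B)$. Therefore
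\[
\sup_{\rho\in2^{\Z}}\int_{Q^m}\omega(X,\rho)\prod_{i\ne j}\dd x_i\le2C_0\,h^*_{3Q}(x_j),
\]
and (i) follows.
\end{proof}

\section{Some remarks}\label{sec:3}

We begin by showing that the packing condition contains the other two kernel conditions.

\begin{Proposition}\label{prop:compare}
We have $H_r\le3^{mn/r}K_r$ and $H_r\le c_{m,n}[\omega_{K,r}]$.
\end{Proposition}

\begin{proof}
Put $F_P=K(x_P,\cdot)-K(z_P,\cdot)$. By Minkowski's inequality, the sum in \eqref{eq:H} is at most $\sum_{P\in\cP^\circ}|P|\Sigma_P$, where
\[
\Sigma_P=\sum_{\vec R:\ \vec R\cap(P^*)^m=\emptyset}|\vec R|^{1/r}\|F_P\|_{L^{r'}(\vec R)}.
\]
Let $S=2P$ and $A_k=(2^kS)^m\setminus(2^{k-1}S)^m$. If $R\in\cP$ meets $2^kS$, then $\ell(R)\le\ell(2^kS)$, since otherwise $P\subset R^*$ and $P\notin\cP^\circ$. So the products $\vec R$ which meet $A_k$ lie in $(3\cdot2^kS)^m$. By H\"older's inequality,
\[
\Sigma_P\le\sum_{k\ge1}\sum_{\vec R}|\vec R|^{1/r}\|F_P\|_{L^{r'}(\vec R\cap A_k)}
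\le\sum_{k\ge1}|3\cdot2^kS|^{m/r}\|F_P\|_{L^{r'}(A_k)}\le3^{mn/r}K_r .
\]
For the second inequality, group the products $\vec R$ according to the boxes of $\cB(P)$ from the proof of Lemma~\ref{lem:box}. For almost all $x_P,z_P$, H\"older's inequality gives $\Sigma_P\le2\sum_{B\in\cB(P)}|\vec P|\,\omega_{K,r}(B)$. Hence $\sum_P|P|\Sigma_P\le2\sum_{B\in\cB}|B|\omega_{K,r}(B)$. Now apply \eqref{eq:boxsum} to $3Q$ and each $j$.
\end{proof}

\begin{Remark}\label{rem:strict}
The packing condition is strictly weaker than \eqref{eq:Li}. Let $\phi\ne0$ be a smooth function supported in $\{|u|<\frac14\}\subset\R^{mn}$, let $|u_*|=1$, and consider the convolution kernel
\[
k(u)=\sum_{\nu\ge3}2^{-\nu mn/r}\phi(u-2^\nu u_*).
\]
For $\rho\le1$, the $\nu$th term contributes $O(2^{-\nu mn/r})$ to \eqref{eq:conv}. For $\rho>1$ it contributes only if $2^\nu>\rho/2$, and then at most $C(\rho2^{-\nu})^{mn/r}$. So \eqref{eq:conv} is finite and $H_r<\infty$. Since $k\in L^1$, the operator is bounded for $p\ge1$, and Theorem~\ref{thm:2} gives $r$-sparse domination.

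On the other hand, take $Q=[-3,3)^n$, $x=0$ and $|z|=1$ in \eqref{eq:Li}. Every large annulus contains a bump of $K(x,\cdot)$ on which $K(z,\cdot)$ vanishes. Hence the terms of the series stay bounded away from zero.
\end{Remark}

\begin{Remark}
Let $k(u)=\Omega(u)|u|^{-mn}$ with $\Omega$ bounded and homogeneous of degree zero. Splitting into annuli shows that \eqref{eq:conv} is finite for $r=1$ provided that
\[
\sum_{\nu\ge1}\int_{1\le|u|\le2}\ \esssup_{|h|\le2^{-\nu}}|\Omega(u+h)-\Omega(u)|\dd u<\infty .
\]
This allows, for example, piecewise Lipschitz functions $\Omega$ with jumps across finitely many hyperplanes. Bounded operators with such kernels therefore have $1$-sparse domination.
\end{Remark}

We turn to the multilinear Fourier multipliers
\[
T_a(\vec f\,)(x)=\int_{\R^{mn}}a(\vec\xi\,)e^{2\pi ix\cdot(\xi_1+\dots+\xi_m)}\prod_{i=1}^m\widehat f_i(\xi_i)\dd\vec\xi .
\]
Let $\Psi$ be a standard Littlewood--Paley function on $\R^{mn}$: it is smooth, supported in an annulus, and $\sum_\nu\Psi(2^{-\nu}\xi)=1$ for $\xi\ne0$. For $1<t\le2$ and $s>mn/t$ consider H\"ormander's condition
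\begin{equation}\label{eq:sym}
\sup_{\nu\in\Z}\|\Psi\,a(2^\nu\cdot)\|_{L^t_s}<\infty,\qquad\text{where }\|g\|_{L^t_s}=\|(I-\Delta)^{s/2}g\|_{L^t}.
\end{equation}

\begin{Theorem}\label{thm:mult}
Let $1<t\le2$, $s>mn/t$ and $1\le r_i<\infty$, and put
\[
s_0=\sum_{i=1}^m\frac n{\min(r_i,t)} .
\]
Every $T_a$ satisfying \eqref{eq:sym} has $(r_1,\dots,r_m)$-sparse domination if and only if either $s>s_0$, or $s=s_0$ and $1<r_i<t$ for at least two indices $i$.
\end{Theorem}

For $t=2$ and equal exponents $r>mn/s$, sparse domination follows from Theorem~A and \cite{CTW}; see \cite[Section 3]{Li}. Endpoint sparse forms for linear multipliers, under Besov conditions with summation index one, were obtained in \cite{BRS2}.

\begin{proof}
\emph{Sufficiency.} By Sobolev embedding, \eqref{eq:sym} implies the same condition with $t=2$ and a smoothness index larger than $mn/2$. Under that condition, Tomita's theorem \cite{To} (H\"ormander's if $m=1$) says that $T_a$ is bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$ when $1<p,p_i<\infty$ and $1/p=\sum_i1/p_i$.

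Let $k_\nu$ be the inverse Fourier transform of $\Psi(2^{-\nu}\cdot)a$, and put $\sigma=s-mn/t>0$. By the Hausdorff--Young inequality, the functions
\[
\Gamma_\nu(u)=2^{-\nu mn/t}(1+2^\nu|u|)^s|k_\nu(u)|
\]
are bounded in $L^{t'}$. Hence $\|k_\nu\|_1\lesssim1$ and $\int_{|u|>\rho}|k_\nu|\lesssim(2^\nu\rho)^{-\sigma}$. Also $\|k_\nu\|_\infty\lesssim2^{\nu mn}$. Thus $k=\sum_\nu k_\nu$ converges absolutely in $L^1_{\rm loc}(\R^{mn}\setminus\{0\})$, and $T_a$ is a singular integral operator with convolution kernel $k$. Moreover $k_\nu=k_\nu*\Phi_\nu$, where $\Phi_\nu=2^{\nu mn}\Phi(2^\nu\cdot)$ for a fixed Schwartz function $\Phi$.

We verify \eqref{eq:B} by showing that, for each single dyadic cube $P$, the sum of $I_B(\vec f\,)$ over the relevant boxes with $P_j=P$ is bounded. By dilation and translation we may take $P=[0,1)^n$. We may also set $f_i=0$ on the unit dyadic cubes where its $L^{r_i}$ norm exceeds $1$. Write $P_i=v_i+[0,1)^n$, so that $v_j=0$, and put
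\[
b=(v_0-v_1,\dots,v_0-v_m)\in\Z^{mn}.
\]
The map $B\mapsto b$ is injective, $|b|\ge5$, and $|v_i|\le2|b|$ for all $i$. For $(x,\vec y)\in B$, the point $u=(x-y_1,\dots,x-y_m)$ satisfies $|u-b|<1$.

Take $c_B=\sum_{\nu\le0}k_\nu(b)$. For $\nu\le0$, the formula $\nabla k_\nu=k_\nu*\nabla\Phi_\nu$ gives
\[
\sum_{b\in\Z^{mn}}\ \sup_{|u-b|<1}|\nabla k_\nu(u)|\lesssim2^\nu .
\]
Since $\|f_i\|_{L^1(P_i)}\le1$, the terms with $\nu\le0$ contribute $O(1)$.

Let $\nu\ge1$ and $\theta_\nu(z)=2^{\nu n}(1+2^\nu|z|)^{-2n}$, $z\in\R^n$. From $k_\nu=k_\nu*\Phi_\nu$ and the rapid decay of $\Phi$ we get, for $|u-b|<1$,
\[
|k_\nu(u)|\lesssim|b|^{-s}2^{-\nu\sigma}\int\Gamma_\nu(\vec z)\prod_{i=1}^m\frac{\theta_\nu(u_i-z_i)}{(1+|b_i-z_i|)^n}\dd\vec z .
\]
Let $\gamma_\nu(b)$ be the $L^{t'}$ norm of $\Gamma_\nu(\vec z)\prod_i(1+|b_i-z_i|)^{-n}$. Then $\sum_b\gamma_\nu(b)^{t'}\lesssim1$. Put
\[
\sigma_i=\frac n{\min(r_i,t)}-\frac nt,\qquad
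\alpha_{i,\nu}(v)=2^{-\nu\sigma_i}\big\|\theta_\nu*(|f_i|\chi_{v+[0,1)^n})\big\|_{L^t},
\]
and note that $\sigma-\sum_i\sigma_i=s-s_0$. By H\"older's inequality in $\vec z$, the contribution of $k_\nu$ to $I_B(\vec f\,)$ is at most
\[
C2^{-\nu(s-s_0)}\,\gamma_\nu(b)\,|b|^{-s}\prod_{i=1}^m\alpha_{i,\nu}(v_i).
\]
Since $v_j=0$, we have $|b|^{-st}\lesssim\prod_{i=0}^m(1+|v_i|)^{-st/m}$, and $st/m>n$. By H\"older's inequality in $b$, the total contribution of the terms with $\nu\ge1$ is therefore at most
\begin{equation}\label{eq:series}
C\sum_{\nu\ge1}2^{-\nu(s-s_0)}\prod_{i=1}^mS_{i,\nu},\qquad
S_{i,\nu}=\Big(\sum_{v\in\Z^n}\frac{\alpha_{i,\nu}(v)^t}{(1+|v|)^{st/m}}\Big)^{1/t}.
\end{equation}

Young's inequality gives $\alpha_{i,\nu}(v)\lesssim1$, so $S_{i,\nu}\lesssim1$. This settles the case $s>s_0$. If $1<r_i<t$, then $\sum_\nu2^{-\nu\sigma_i}\theta_\nu(z)\lesssim|z|^{\sigma_i-n}$, and the Hardy--Littlewood--Sobolev inequality gives
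\[
\sum_\nu\alpha_{i,\nu}(v)^t\le\Big\|\sum_\nu2^{-\nu\sigma_i}\theta_\nu*(|f_i|\chi_{v+[0,1)^n})\Big\|_{L^t}^t\lesssim1 .
\]
So $(S_{i,\nu})_\nu$ is bounded in $\ell^t\subset\ell^2$. With two such indices, \eqref{eq:series} is bounded also for $s=s_0$. Lemma~\ref{lem:box} now applies.

\smallskip
\emph{Necessity.} Suppose that the condition fails. Then $mn/t<s\le s_0$, so some $r_i<t$. After relabelling, $r_i<t$ exactly for $i\le l$. Put $\beta=s-(m-l)n/t$, so that
\[
0<\beta\le\sum_{i\le l}\frac n{r_i}\le ln .
\]
Let $G$ be the Bessel kernel of order $\beta$ on $\R^{ln}$, that is, the kernel of $(I-\Delta)^{-\beta/2}$. It is positive, even, integrable, and continuous off the origin. Moreover $G(y)\gtrsim|y|^{\beta-ln}$ for $|y|\le1$, and $G(y)\to\infty$ as $y\to0$; see \cite[Chapter V]{St}. Fix $x_*\in\R^n$ with $|x_*|=3$, let $g$ be a Gaussian on $\R^n$, and put
\[
k(u)=G(u_1-x_*,\dots,u_l-x_*)\prod_{i>l}g(u_i),\qquad a=\widehat k .
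\]
Write $\xi=(\xi',\xi'')$ with $\xi'\in\R^{ln}$. Each derivative of $a$ is $O((1+|\xi'|)^{-\beta}e^{-|\xi''|})$, so its $L^t$ norm over $|\xi|\approx R\ge1$ is $O(R^{mn/t-s})$. Hence $\|\Psi a(R\cdot)\|_{L^t_N}\lesssim R^{N-s}$ for all integers $N\ge0$. Interpolation gives the bound in \eqref{eq:sym} for $\nu\ge0$. For $\nu<0$ it follows from the smoothness of $a$.

Assume that $T_a$ has $(r_1,\dots,r_m)$-sparse domination. Let $f_i\ge0$ be bounded and supported in $\{|y|\le1\}$, with $f_i=\chi_{\{|y|\le1\}}$ for $i>l$. If $|x-x_*|<1$, then a cube which contains $x$ and meets these supports has side at least $1$. A sparse family has $O(1)$ cubes containing $x$ in each dyadic range of sides. So $T_a(\vec f\,)(x)\lesssim\prod_{i\le l}\|f_i\|_{r_i}$ for almost every such $x$. Since $k\in L^1$, the function $T_a(\vec f\,)$ is continuous. At $x=x_*$ we obtain
\begin{equation}\label{eq:bessel}
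\int_{\R^{ln}}G(y)\prod_{i\le l}f_i(y_i)\dd y\lesssim\prod_{i\le l}\|f_i\|_{r_i}.
\end{equation}

If $s<s_0$, then $\beta<\sum_{i\le l}n/r_i$, and \eqref{eq:bessel} fails for $f_i=\chi_{\{|y|\le\varepsilon\}}$ as $\varepsilon\to0$.

If $s=s_0$, then at most one $r_i$ lies in $(1,t)$, and we may assume $r_2=\dots=r_l=1$. Then $\beta-ln=-n/r_1'$. Let $f_2,\dots,f_l$ run through an approximate identity. By \eqref{eq:bessel}, Fatou's lemma and duality, $G(\cdot,0,\dots,0)$ belongs to $L^{r_1'}$ near the origin of $\R^n$. This is false for $r_1>1$, because the function dominates a multiple of $|y_1|^{-n/r_1'}$. It is false for $r_1=1$, because the function is unbounded.
\end{proof}

\begin{Remark}
Let $t=2$, $mn/2<s\le mn$ and $r=mn/s$. In \cite[Section 3]{Li} it is stated that H\"ormander's condition on the symbol implies \eqref{eq:Li} for this value of $r$. With the usual smooth cut-off, as in \eqref{eq:sym}, that statement needs $r>mn/s$. Indeed, the kernel just constructed, with $l=m$ and $\beta=s$, is not in $L^{r'}$ near $(x_*,\dots,x_*)$, so $K_r=\infty$. Theorem~\ref{thm:mult} shows that $r$-sparse domination nevertheless holds when $m\ge2$ and $s<mn$, and that it fails in general in the remaining cases.
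\end{Remark}

We close with the weighted bounds that follow. For $r<p_i<\infty$ and $1/p=\sum_i1/p_i$, write $v_{\vec w}=\prod_iw_i^{p/p_i}$ and
\[
[\vec w]_{A_{\vec p/r}}=\sup_Q\ \av{v_{\vec w}}_{1,Q}\prod_{i=1}^m\av{w_i^{-r/(p_i-r)}}_{1,Q}^{p(p_i-r)/(p_ir)} .
\]

\begin{Theorem}
Let $T$ be as in Theorem~\ref{thm:1} or Theorem~\ref{thm:2}. Alternatively, let $T=T_a$, where $m\ge2$, \eqref{eq:sym} holds with $mn/t<s<mn$, and $r=mn/s$. Then for all $r<p_i<\infty$,
\[
\|T\|_{L^{p_1}(w_1)\times\dots\times L^{p_m}(w_m)\to L^p(v_{\vec w})}\lesssim[\vec w]_{A_{\vec p/r}}^{\max\{1,\ (p_1/r)'/p,\ \dots,\ (p_m/r)'/p\}} .
\]
\end{Theorem}

Indeed, the sparse operators with $L^r$ averages satisfy this estimate by \cite{BCDH}, after the usual reduction to finitely many dyadic grids \cite{LN}.

\end{document}
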